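\documentclass[prd,aps,nofootinbib,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\cM{\mathcal M}
\def\tr{\,{\rm tr}\,}
\def\bp{{\bm p}}\def\bx{{\bm x}}\def\bv{{\bm v}}
\def\bs{{\bm\sigma}}\def\bff{{\bm f}}\def\bg{{\bm\gamma}}

\begin{document}

\title{Composite operator approach to the (2+1)-dimensional Gross-Neveu model\\
at an arbitrary order in the coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cornwall-Jackiw-Tomboulis effective potential of the massless (2+1)-dimensional Gross-Neveu model with $N$ flavors is studied at an arbitrary finite order $L$ in the bare coupling $G$. We prove that near any regular critical point the cutoff can be removed by tuning $G$ alone and rescaling the field by a finite factor. The limiting gap equation, propagator and effective potential do not depend on $L$. In the Dirac mass channel such a point exists for every $L$ when $N\ge C_0L^4$, with an absolute constant $C_0$, and for every $N\ge1$ when $L=2$. The Haldane critical point of the first order behaves differently: for large $N$ it is absent in the second order at all values of the coupling.
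\end{abstract}
\maketitle

\section{Introduction}

The (2+1)-dimensional Gross-Neveu (GN) model \cite{GN} is a standard setting for dynamical mass generation in planar fermion systems. Its expansion in the coupling $G$ is not renormalizable. Its $1/N$ expansion is \cite{RWP,HKK}, and the model has been constructed at large $N$ \cite{dCFMS}. These results rest on summing the infinite chain of fermion bubbles.

Khunjua, Klimenko and Zhokhov \cite{KKZ} treated the model with the Cornwall-Jackiw-Tomboulis (CJT) effective action \cite{CJT} in the first order in $G$. They found that the cutoff $\Lambda$ can be removed if $\lambda=G\Lambda$ tends to one of the values
\begin{equation}
\frac{2\pi^2N}{4N-1},\qquad -2\pi^2N,\qquad 2\pi^2N. \label{first}
\end{equation}
These correspond to a Dirac mass, a Haldane mass and the masses $m_3,m_5$. They left open whether the CJT approach can be renormalized in higher orders in $G$.

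The extensions of that work to non-Hermitian masses and to the Thirring model \cite{KKZ2} stay in the first order. Finite-$N$ phases of the related two-component GN model have been studied by mean-field, $2+\epsilon$ and Monte Carlo methods \cite{Herbut}. The optimized expansion, which uses a constant variational mass, has been carried to the second order \cite{Kneur}. Renormalization of CJT approximations at any loop order is known for perturbatively renormalizable theories, such as $\phi^4$ and Yukawa models \cite{2PI}, but those arguments do not cover the present model. To our knowledge the question of Ref.~\cite{KKZ} has remained open.

The difficulty is that $\lambda$ does not tend to zero with $1/\Lambda$. A graph of any order therefore contributes as much, in powers of $\Lambda$, as the first-order graphs. Moreover, from the second order on the gap equation is a nonlinear integral equation, and it is not smooth in the mass at the critical point.

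In this paper we keep all two-particle irreducible graphs with at most $L$ vertices, with their full momentum dependence. As in Ref.~\cite{KKZ}, the propagator is translation invariant. We answer the question affirmatively in the Dirac channel, for any $L$ if $N\ge C_0L^4$ and for any $N$ if $L=2$. We also show that, for large $N$, the second value in Eq.~(\ref{first}) has no counterpart in the second order.

Two classical tools are used. One is the reduction of a nonlinear equation near a simple eigenvalue \cite{CR}, which we adapt to a nonsmooth problem. The other is the spanning tree theorem of Tutte and Nash-Williams \cite{trees}. Its use for graphs with deleted edges goes back to Catlin \cite{Catlin}, and partitions of quartic graphs into two trees are familiar from the study of Feynman periods \cite{PY}.

Section II defines the order-$L$ approximation and its critical points. The renormalization theorem is proved in Sec.~III. Sections IV and V deal with the Dirac and Haldane masses, and Sec.~VI collects the results and their limitations. The $\gamma$-matrix algebra and the graph estimates are given in two appendices.

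\section{The GN model and its CJT effective action of order $L$}

\subsection{Model and mass channels}

We use the Euclidean action
\begin{equation}
\int d^3x\Big[\overline\psi_k\,\bg\cdot{\bm\partial}\,\psi_k-\frac G{2N}(\overline\psi_k\psi_k)^2\Big],\qquad k=1,\dots,N,
\end{equation}
with four-component spinors. The three matrices $\bg$, together with $\gamma^3$ and $\gamma^5$, are Hermitian, anticommute and square to one. We put $\tau=-i\gamma^3\gamma^5$. The mass terms of Ref.~\cite{KKZ} are $\overline\psi_k\cM\psi_k$ with
\[
\cM=1\ \ (\text{Dirac}),\qquad \cM=\tau\ \ (\text{Haldane}),\qquad
\cM=i(\gamma^3\cos\alpha+\gamma^5\sin\alpha)\ \ (m_3,m_5).
\]

The fields contain only momenta with $p=|\bp|\le\Lambda$. In the first order this is the regularization of Ref.~\cite{KKZ}. Until the continuum limit is taken we set $\Lambda=1$, so that $G=\lambda$. We write
\[
\int_p=\int_{p\le1}\frac{d^3p}{(2\pi)^3},\qquad
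\|u\|_r^r=\int_p|u|^r,\qquad \check u(\bx)=\int_pe^{i\bp\cdot\bx}u(\bp).
\]
Norms in $\bx$-space are denoted by $\|\cdot\|_{L^q}$. The letter $C$ stands for positive constants that may change from line to line.

\subsection{CJT effective action}

The CJT effective potential per flavor is \cite{CJT}
\begin{eqnarray}
V(S)&=&\int_p\tr\big[\ln S-i\bg\cdot\bp\,S\big]+\sum_{n=1}^L\Phi_n(S),\label{V}\\
\Phi_n(S)&=&-\frac1{N\,n!}\Big(\frac\lambda{2N}\Big)^n\sum_{s}(-N)^{\ell(s)}
\int d^3x_2\cdots d^3x_n\prod_{\rm loops}\tr\big[\check S\cdots\check S\big].\label{Phi}
\end{eqnarray}
Each of the $n$ vertices carries two bilinears $\overline\psi\psi$. A Wick contraction is a permutation $s$ of these $2n$ bilinears, and its $\ell(s)$ cycles are the fermion loops. The sum contains only the graphs that stay connected when any two lines are cut.

Define the self-energy $F=\sum_nF_n$ by $\delta\Phi_n=-\int_p\tr[F_n\delta S]$. The stationarity equation is then
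\begin{equation}
S^{-1}=i\bg\cdot\bp+F(S).\label{SD}
\end{equation}
The first two terms of $F$ are
\begin{equation}
F_1=\lambda\tr\check S(0)-\frac\lambda N\check S(0),\qquad
F_2=\int d^3x\,e^{-i\bp\cdot\bx}\Big\{\frac{\lambda^2}N\tr[\check S(\bx)\check S(-\bx)]
-\frac{\lambda^2}{N^2}\check S(\bx)\check S(-\bx)\Big\}\check S(\bx).\label{F12}
\end{equation}

\subsection{Symmetric solutions and critical points}

In a given channel we seek the propagator in the form
\begin{equation}
S^{-1}=i\bg\cdot(\bp+\bs)+m\,b(p)\,\cM,\qquad \bp+\bs=A(p)\,\bp .
\end{equation}
Here $m$ is a real number. The radial vector field $\bs$ and the radial function $b$ are real and of class $C^1$ on the closed unit ball. Since $\bs(0)=0$, the function $A$ is continuous and $|A-1|\le\|\bs\|_{C^1}$. Inverting, we get
\begin{equation}
S=-i\bg\cdot\bv+m\,w\,\cM^\dagger,\qquad \bv=\frac{A\bp}D,\qquad w=\frac bD,\qquad D=p^2A^2+m^2b^2 .\label{ans}
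\end{equation}
We call the two terms of $S$ a vector line and a mass line.

Appendix A shows that $F(S)=i\bg\cdot\bff+m\,h\,\cM$ with real radial $\bff$ and $h$. The field $\bff$ collects the terms with an even number of mass lines, and $mh$ those with an odd number. Equation (\ref{SD}) is thus equivalent to
\begin{equation}
\bs=\bff,\qquad m(b-h)=0 .\label{SD2}
\end{equation}

A \emph{symmetric solution} is a solution with $m=0$ and $\min A>0$. For it $v=|\bv|=1/(pA)$. Let $K[\bv]w$ be the part of $h$ with exactly one mass line. The mass equation linearized at a symmetric solution is $b=Tb$, where
\begin{equation}
Tb=K[\bv](v^2b).
\end{equation}
The operator $K$ is a second derivative of $\sum_n\Phi_n$ and hence symmetric. So $T$ is symmetric for the scalar product $(b,b')=\int_pv^2bb'$.

A symmetric solution $\bs_c$ at $\lambda=\lambda_c$ is a \emph{critical point} if $T$ has the eigenvalue 1. We call the critical point \emph{regular} if three conditions hold.
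\begin{itemize}
\item[(R1)] The linearization of the massless equation $\bs=\bff$ at $\bs_c$ has only the zero solution.
\item[(R2)] The eigenvalue 1 is simple, and its eigenfunction $\varphi$ does not vanish at $p=0$. We normalize it by $\varphi(0)=1$.
\item[(R3)] The continuation $\rho(\lambda)$ of this eigenvalue takes values on both sides of 1 in every neighborhood of $\lambda_c$.
\end{itemize}
The existence of $\rho(\lambda)$ follows from (R1) and (R2); see Sec.~III A. For $L=1$ the three points (\ref{first}) are regular, with $A=\varphi=1$ and $\rho=\lambda/\lambda_c$.

\section{Renormalization at an arbitrary order}

\subsection{Bounds on the self-energy graphs}

For $n\ge2$ write $F_n=\sum_Hc_HF_H$. A graph $H$ arises by cutting one line in a term of Eq.~(\ref{Phi}), and it has $2n-1$ lines. In $F_H$ every closed loop carries the normalized trace $\frac14\tr$. All numerical factors are placed in $c_H$.

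On each line $e$ put either $-i\bg\cdot{\bm u}_e$ or $u_e\cM^\dagger$. Here $u_e$ is radial, is supported in the unit ball and may have a complex profile. Set
\[
\|u\|_*=\|u\|_2+\big\||\bx|\check u\big\|_{L^4}.
\]
The following estimates are proved in Appendix B.

\begin{lemma}
For any distinct lines $a,a'$ of $H$,
\begin{eqnarray}
\|F_H\|_\infty&\le&\|u_a\|_1\prod_{e\ne a}\|u_e\|_2,\label{b1}\\
\|F_H\|_\infty&\le&\|u_a\|_{4/3}\|u_{a'}\|_{4/3}\prod_{e\ne a,a'}\|u_e\|_2,\label{b2}\\
\|F_H\|_{C^1}&\le&\|u_a\|_{4/3}\sum_{e'\ne a}\|u_{e'}\|_*\prod_{e\ne a,e'}\|u_e\|_2 .\label{b3}
\end{eqnarray}
Moreover, if $N\ge n^3$, then
\begin{equation}
\sum_H|c_H|\le 3n\,(4|\lambda|)^n/N .\label{count}
\end{equation}
\end{lemma}

The term $F_1$ is constant in $\bp$ and is bounded directly by $C\|u\|_1$. The lemma is useful because in three dimensions $1/p\in L^2$ and $1/p^2\in L^{4/3}$ on the ball.

To estimate $\|u\|_*$, suppose $|u|\le C/p$. The distributional gradient of $u$ is then the ordinary gradient in the ball plus a layer on the sphere $p=1$. The density of the layer is $u(1)$ times a polynomial in $\bp$. Its Fourier transform is $O(1/(1+|\bx|))$ and so lies in $L^4$. By the Hausdorff-Young inequality,
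\begin{equation}
\|u\|_*\le C\big(\|u\|_2+\|\nabla u\|_{4/3}+|u(1)|\big).\label{star}
\end{equation}
In particular $\|\bv\|_*$ is finite, because $|\bv|\le C/p$ and $|\nabla\bv|\le C/p^2$.

At a symmetric solution $|\delta\bv|\le C|\delta\bs|/p^2$ and $|v^2b|\le C|b|/p^2$. By Eq.~(\ref{b3}), both $\partial\bff/\partial\bs$ and $T$ are therefore bounded from the supremum norm to the $C^1$ norm. They are compact by the Arzel\`a-Ascoli theorem.

Consequently (R1) makes $1-\partial\bff/\partial\bs$ invertible, and $\bs_c$ continues to an analytic family $\bs_\lambda$ of symmetric solutions. Under (R2) the eigenvalue 1 is algebraically simple, since $T$ is symmetric. So it continues analytically to an eigenvalue $\rho(\lambda)$ with an eigenfunction $\varphi_\lambda$.

\subsection{Dependence on a small mass}

Fix a regular critical point. Let $z=(\bs,b)$ range over a small complex $C^1$ ball around $(\bs_c,\varphi)$. Let $m$ be real and small, and let $\lambda$ be near $\lambda_c$. Denote by $\bv_0,w_0$ the functions (\ref{ans}) at $m=0$ with the same $z$. The constants in this subsection and the next may depend on $L$, $N$ and the critical point.

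\begin{lemma}
Uniformly in $z$ and $\lambda$,
\begin{eqnarray}
\|\bff(z,m)-\bff(z,0)\|_{C^1}&\le&C|m|^{5/4},\label{e1}\\
\|h(z,m)-h(z,0)\|_{C^1}&\le&C|m|^{1/4},\label{e2}\\
\|h(z,m)-K[\bv_0]w\|_\infty&\le&C|m|^{5/4}.\label{e3}
\end{eqnarray}
\end{lemma}

\emph{Proof.} Put $d=p+|m|$. Near the origin $A^2$ and $b^2$ both have real parts bounded below by a positive constant. Away from the origin $p^2A^2$ dominates $m^2b^2$. Hence $|D|\ge d^2/C$.

We have $\bv=(1-\eta)\bv_0$ and $w=(1-\eta)w_0$ with $\eta=m^2b^2/D$. Differentiation gives
\[
|w|\le C/d^2,\qquad|\nabla w|\le C/d^3,\qquad|\eta|+p|\nabla\eta|\le Cm^2/d^2 .
\]
Now use Eq.~(\ref{star}) and rescale $p$ by $|m|$ in the integrals. This yields
\begin{eqnarray}
&\|\bv\|_*+\|\bv_0\|_*+\|w\|_{4/3}+\|w_0\|_{4/3}\le C,\qquad\|\bv-\bv_0\|_{4/3}\le C|m|^{5/4},&\nonumber\\
&\|\bv-\bv_0\|_*+\|mw\|_*+\|w-w_0\|_{4/3}\le C|m|^{1/4}.&\nonumber
\end{eqnarray}
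The graphs are multilinear, so differences can be taken one line at a time.

For Eq.~(\ref{e1}) we use Eq.~(\ref{b3}). In terms without mass lines take $u_a=\bv-\bv_0$. All other terms have at least two mass lines. One of them is taken as $u_a$ and gives $O(|m|)$, and a second one gives $O(|m|^{1/4})$.

For Eq.~(\ref{e2}) we use Eq.~(\ref{b3}) with $a$ the mass line whose factor $m$ has been removed. Each term of the difference has either $u_a=w-w_0$ or another line equal to $\bv-\bv_0$ or $mw$.

For Eq.~(\ref{e3}) we use Eq.~(\ref{b2}). In $(K[\bv]-K[\bv_0])w$ take $u_a=w$ and $u_{a'}=\bv-\bv_0$. The remaining terms have at least three mass lines. Take $u_a=w$ and $u_{a'}=mw$, which gives $O(|m|)$. A third mass line gives $O(|m|^{1/4})$. $\square$

Equations (\ref{e1}) and (\ref{e3}) are the reason for renormalizability. At any order, the only correction of size $|m|$ comes from the single mass line in $K[\bv_0]w$.

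\subsection{Removal of the cutoff}

Put $Z=A_c(0)$ and $\nu=\int_pv_c^2\varphi^2$. To define the potential as a function of the mass, we make $V(S)$ stationary at a fixed value $\nu m$ of the condensate $\frac14\int_p\varphi\tr[\cM S]$. With a Lagrange multiplier proportional to $mJ$, the equations are
\begin{equation}
\bs=\bff,\qquad b=h+J\varphi,\qquad\int_p\varphi\,w=\nu .\label{red}
\end{equation}
A solution of this system solves the full equation (\ref{SD}) exactly when $mJ=0$.

\begin{theorem}
Let $L$, $N$ and the channel be arbitrary, and let $\lambda_c$ be a regular critical point. For $(m,\lambda)$ near $(0,\lambda_c)$, the system (\ref{red}) has a unique solution $(\bs,b,J)$ near $(\bs_c,\varphi,0)$. Denote its propagator by $S_{m,\lambda}$. For every real $g$ one can choose $\lambda=\Lambda G(\Lambda)\to\lambda_c$ so that
\begin{equation}
4\pi\nu Z^2\Lambda\,[1-\rho(\lambda)]\to g\qquad(\Lambda\to\infty).\label{tune}
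\end{equation}
For any such choice put $m=ZM/\Lambda$. Then, uniformly for bounded $M$ and bounded momentum ${\bm k}$,
\begin{eqnarray}
Z^{-1}\Lambda\,S^{-1}_{m,\lambda}({\bm k}/\Lambda)&\to&i\bg\cdot{\bm k}+M\cM,\label{l1}\\
4\pi\nu Z^2\Lambda\,J&\to&g+|M|,\label{l2}\\
\Lambda^3\big[V(S_{m,\lambda})-V(S_{0,\lambda})\big]&\to&\frac1{6\pi}\big(2|M|^3+3gM^2\big).\label{l3}
\end{eqnarray}
\end{theorem}

\emph{Proof.} The maps in Eq.~(\ref{red}) are holomorphic in $z$, and they are smooth in $m$ for $m\ne0$. By Eqs.~(\ref{e1}), (\ref{e2}) and the bound on $w-w_0$, they are continuous at $m=0$ uniformly on the complex ball. Cauchy's estimate gives the same continuity for their $z$-derivatives.

At $(m,\lambda)=(0,\lambda_c)$ the linearized system is triangular, because $\bff$ does not depend on $b$ there. The first diagonal block is invertible by (R1). The second is
\[
(\delta b,\delta J)\mapsto\big((1-T)\delta b-\varphi\,\delta J,\ (\varphi,\delta b)\big),
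\]
a Fredholm operator of index zero. Suppose its value is zero. The scalar product of the first component with $\varphi$ gives $\delta J=0$. Then $\delta b\propto\varphi$ by (R2), and the second component gives $\delta b=0$. So this block is invertible too. The implicit function theorem now provides a unique solution. It is real, continuous in $(m,\lambda)$ and smooth for $m\neq0$. Continuity gives Eq.~(\ref{l1}).

By Eq.~(\ref{e1}) and the invertibility of the first block, $\|\bs-\bs_\lambda\|_{C^1}=O(|m|^{5/4})$. Together with Eqs.~(\ref{e3}), (\ref{b1}) and (\ref{b2}), this turns the second equation of (\ref{red}) into
\[
J\varphi=(1-T_\lambda)b-K[\bv_\lambda](w-w_0)+O(|m|^{5/4})
\]
in the supremum norm. Multiply by $v_\lambda^2\varphi_\lambda$, integrate, and use the symmetry of $K$:
\begin{equation}
J\int_pv_\lambda^2\varphi_\lambda\varphi=(1-\rho)\int_pv_\lambda^2\varphi_\lambda b+\rho\int_p\varphi_\lambda(w_0-w)+O(|m|^{5/4}).
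\end{equation}

Let $(m,\lambda)\to(0,\lambda_c)$. The first two integrals tend to $\nu$. In the third, substitute $p=|m|\xi$. Since $A\to A_c$ and $b,\varphi_\lambda\to\varphi$ uniformly, dominated convergence gives
\[
\frac1{|m|}\int_p\varphi_\lambda(w_0-w)=\frac1{2\pi^2}\int_0^{1/|m|}\frac{\varphi_\lambda b^3\,d\xi}{A^2(\xi^2A^2+b^2)}
\to\frac1{2\pi^2Z^2}\int_0^\infty\frac{d\xi}{Z^2\xi^2+1}=\frac1{4\pi Z^3}.
\]
Therefore
\begin{equation}
J=[1-\rho(\lambda)](1+o(1))+\frac{|m|}{4\pi\nu Z^3}(1+o(1)).\label{J}
\end{equation}
Condition (\ref{tune}) can be met by (R3) and the intermediate value theorem. With it, Eq.~(\ref{J}) gives Eq.~(\ref{l2}).

Finally, Eq.~(\ref{red}) says that $S^{-1}-i\bg\cdot\bp-F=mJ\varphi\cM$. For $m\ne0$ it follows that
\[
\frac{dV(S_{m,\lambda})}{dm}=mJ\frac d{dm}\int_p\varphi\tr[\cM S_{m,\lambda}]=4\nu\,mJ .
\]
The potential is continuous at $m=0$. For the first term of Eq.~(\ref{V}) this is dominated convergence. For $\Phi_n=-\frac1{2n}\int_p\tr[F_nS]$ it follows from Eq.~(\ref{b1}). Integrating from 0 to $m$ and using Eq.~(\ref{l2}), we obtain the limit $\pi^{-1}\int_0^MM'(g+|M'|)\,dM'$. This is Eq.~(\ref{l3}). $\square$

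The renormalized gap equation is thus
\begin{equation}
M(g+|M|)=0 \label{gap}
\end{equation}
at every order. For $g>0$ the only solution with bounded $M$ in this family is the symmetric one. For $g<0$, Eq.~(\ref{l2}) shows that $J$ changes sign. So at every large $\Lambda$ there are exact solutions of Eq.~(\ref{SD}) with $|M|\to-g$. In the limit their energy density per flavor lies below that of the symmetric solution by $|g|^3/(6\pi)$.

If $\rho'(\lambda_c)\ne0$, condition (\ref{tune}) reads
\begin{equation}
\frac1{G(\Lambda)}=\frac1{\lambda_c}\Big[\Lambda+\frac g{4\pi\nu Z^2\lambda_c\,\rho'(\lambda_c)}+o(1)\Big].\label{G}
\end{equation}
For $L=1$ we have $\nu=1/(2\pi^2)$ and $Z=\lambda_c\rho'=1$. The bracket becomes $\Lambda+\pi g/2$, in agreement with all three cases of Ref.~\cite{KKZ}.

\section{Dynamical generation of the Dirac mass}

It remains to find regular critical points. In this section $\cM=1$.

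\subsection{Arbitrary order}

\begin{theorem}
There is an absolute constant $C_0$ such that for all $L\ge1$ and $N\ge C_0L^4$ the Dirac channel has a regular critical point $\lambda_D$, with
\[
\lambda_D=\frac{\pi^2}2\big[1+O(L^3/N)\big],\qquad Z=1+O(L^3/N),\qquad\rho'(\lambda_D)>0 .
\]
\end{theorem}

\emph{Proof.} All constants in this proof are absolute. Put $\lambda_0=\pi^2/2$, $r=1/(4L)$ and $\varepsilon=L^3/N$. The ratio $\varepsilon/r\le4/C_0$ can be made as small as we wish.

Allow complex $\lambda$ and $\bs$ with $|\lambda|\le\lambda_0(1+r)$ and $\|\bs\|_{C^1}\le r$, and set $m=0$. Since $\int_pp^{-2}=1/(2\pi^2)$,
\[
4|\lambda|\,\|\bv\|_2^2\le\frac{1+r}{(1-r)^2}.
\]
The powers of this number up to the $L$th are bounded uniformly in $L$. The norms $\|\bv\|_{4/3}$ and $\|\bv\|_*$ are bounded as well. Equations (\ref{b3}) and (\ref{count}) then give
\[
\|\bff\|_{C^1}\le C\sum_{n\le L}n^2/N\le C\varepsilon .
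\]
By Cauchy's estimate, $\|\partial\bff/\partial\bs\|\le C\varepsilon/r$ on the ball of radius $r/2$. For large $C_0$ the map $\bff$ is thus a contraction of that ball. Its fixed point $\bs_\lambda=O(\varepsilon)$ is holomorphic in $\lambda$, real for real $\lambda$, and satisfies (R1).

The Hartree term $\lambda\tr\check S(0)$ contributes $4\lambda\int_pv^2b$ to $Tb$. By Eqs.~(\ref{b1}) and (\ref{count}), all other terms together are bounded by $C\varepsilon\|b\|_\infty$. On continuous radial functions, therefore,
\[
T_\lambda=\frac\lambda{\lambda_0}P+O(\varepsilon),\qquad Pb=\int_0^1b(p)\,dp .
\]
Here $P$ is a projection of rank one and norm one. For $|\lambda/\lambda_0-1|<r$, the operator $T_\lambda$ thus has a simple eigenvalue $\rho=\lambda/\lambda_0+O(\varepsilon)$ with eigenfunction $1+O(\varepsilon)$. The rest of its spectrum is $O(\varepsilon)$.

By Cauchy's estimate, $\lambda_0\rho'=1+O(\varepsilon/r)$ on the disc of half the radius. Hence $\rho$ crosses 1 with positive slope at a real point $\lambda_D=\lambda_0(1+O(\varepsilon))$. There (R2) and (R3) hold. $\square$

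\subsection{Second order, arbitrary $N$}

\begin{theorem}
For $L=2$ and every $N\ge1$ the Dirac channel has a regular critical point $\lambda_D>0$.
\end{theorem}

\emph{Proof.} Put $c=4N-1$, $y=\lambda/N$ and $\kappa=cy^2$. For a symmetric solution $\check S=\bg\cdot{\bm Y}$, where
\[
{\bm Y}(\bx)=\frac\bx xY(x),\qquad Y(x)=\int_pv\,j_1(px),\qquad j_1(\xi)=\int_0^1u\sin(\xi u)\,du,\qquad x=|\bx| .
\]
Let $I=\int_pv^2=\int Y^2d^3x$. If $\cM=1$ or $\tau$, then $\check S(\bx)\check S(-\bx)=m^2\check w^2-Y^2$ is a multiple of the unit matrix. So Eq.~(\ref{F12}) gives
\begin{eqnarray}
\frac1{v(p)}&=&p+\kappa\int Y^3j_1(px)\,d^3x,\label{sym}\\
Tb&=&y_\cM W(0)-\kappa\int e^{-i\bp\cdot\bx}Y^2W\,d^3x,\qquad W(\bx)=\int_pe^{i\bp\cdot\bx}v^2b,\label{T2}
\end{eqnarray}
with $y_1=cy$ and $y_\tau=-y$.

\emph{Step 1: uniqueness and (R1).} For two positive solutions of Eq.~(\ref{sym}),
\[
-\int_p\frac{(v-v')^2}{vv'}=\kappa\int(Y-Y')(Y^3-Y'^3)\,d^3x\ge0 ,
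\]
so $v=v'$. In the same way the linearized equation gives $-\int_p(\delta v/v)^2=3\kappa\int Y^2(\delta Y)^2d^3x$, so $\delta v=0$. Thus (R1) always holds.

\emph{Step 2: the symmetric solution continues from $\kappa=0$ until $\kappa I^2=4/3$.} The integral for $j_1$ gives $|j_1(\xi)|\le\min(\xi/3,1/2)$. Also $|\xi j_1(\xi)|=|\xi^{-1}\sin\xi-\cos\xi|\le\sqrt{1+\xi^{-2}}$. Using the first bound for $\xi\le2$ and the second for $\xi\ge2$, we get $|\xi j_1(\xi)|\le\sqrt5/2$. Hence
\[
x|Y(x)|\le\frac{\sqrt5}2\,\frac1{2\pi^2}\int_0^1\frac{dp}A\le\frac{\sqrt5}2\,I\max A .
\]
For $\delta=\max|A-1|$, Eq.~(\ref{sym}) now gives
\[
\delta\le\frac\kappa3\int x|Y|^3d^3x\le\frac{\sqrt5}6\,\kappa I^2(1+\delta).
\]
If $\kappa I^2\le4/3$, the coefficient of $1+\delta$ is at most $2\sqrt5/9<0.497$, and so $\delta<0.99$. In this range $A$ and $I$ are bounded above and away from zero. Therefore $\kappa$ is bounded, and so is $|\nabla\bs|\le\kappa\int x|Y|^3d^3x$.

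Any sequence of such solutions has a subsequence along which $\kappa$ converges and $\bs$ converges uniformly. Then $\bv$ converges in $L^{4/3}$, and by Eq.~(\ref{b3}) $\bs$ converges in $C^1$ to a symmetric solution. With Step 1 and the implicit function theorem, this shows that the analytic branch starting at $\kappa=0$ reaches a first value $\kappa_0$ at which $\kappa I^2=4/3$. Equation (\ref{sym}) contains no parameter except $\kappa$, so $\kappa_0$ is an absolute constant.

\emph{Step 3: an angular inequality.} Let $U(\bx)=\int_pe^{i\bp\cdot\bx}v^2=\int{\bm Y}(\bx')\cdot{\bm Y}(\bx'+\bx)\,d^3x'$. We claim that
\begin{equation}
Q\equiv I^{-3}\int Y^2U^2d^3x<\frac34 .\label{Q}
\end{equation}
Regard $\bx$ and $\bx'$ as independent random vectors with the rotation invariant density $Y^2/I$. Let $\beta$ and $\beta'$ be their angles with $\bx+\bx'$. By the Cauchy-Schwarz inequality, $U(\bx)^2\le I\int Y(x')^2\cos^2\beta'\,d^3x'$. Hence $Q\le\langle\cos^2\beta'\rangle=\langle\cos^2\beta\rangle$.

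The angle between $\bx$ and $\bx'$ is $\theta=\beta+\beta'$. Almost surely
\[
\cos^2\beta+\cos^2\beta'=1+\cos\theta\cos(\beta-\beta')<1+|\cos\theta| .
\]
Since $\langle|\cos\theta|\rangle=1/2$, Eq.~(\ref{Q}) follows.

\emph{Step 4: (R3) and simplicity.} Let $\lambda>0$. The operator (\ref{T2}) has a bounded kernel with respect to the finite measure $v^2d^3p$, so it is compact and self-adjoint for $(\cdot,\cdot)$. It is a rank-one operator minus a nonnegative one. It therefore has at most one positive eigenvalue $\rho$, counted with multiplicity. Put $\rho=0$ if there is none. Then $\rho$ is continuous in $\lambda$, is analytic where positive, and tends to 0 as $\lambda\to0$.

Set $t=cyI=\sqrt{c\kappa I^2}$. The trial function $b=1$ gives
\[
\rho\ge t-Qt^2/c .
\]
Since $c\ge3$, Step 2 shows that $t$ reaches the value 2. At the first such point $\rho\ge2-4Q/3>1$. So $\lambda_D=\inf\{\lambda>0:\rho(\lambda)>1\}$ exists, with $\rho(\lambda_D)=1$ and $t\le2$. The zero of $\rho-1$ at $\lambda_D$ is isolated by analyticity, which proves (R3).

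\emph{Step 5: $\varphi(0)\ne0$.} Take $b=\varphi$ in Eq.~(\ref{T2}). The relation $(\varphi,\varphi)=(\varphi,T\varphi)$ reads
\[
(\varphi,\varphi)+\kappa\int Y^2W^2d^3x=cy\,W(0)^2 .
\]
Thus $W(0)\ne0$. By the Cauchy-Schwarz inequality,
\[
\kappa\Big|\int Y^2Wd^3x\Big|\le\sqrt{\kappa Icy}\;|W(0)|=\sqrt{t/c}\;cy\,|W(0)|<cy\,|W(0)| .
\]
Hence $\varphi(0)=cyW(0)-\kappa\int Y^2Wd^3x\ne0$, and (R2) holds. $\square$

In particular, Theorem 1 applies in the second order at $N=2$, the value relevant to graphene.

\section{Fate of the Haldane mass in even orders}

We first note that a mass can branch off a symmetric solution only at a critical point. Suppose massive solutions converge to a symmetric one, in the sense that $\lambda$ converges and $(\bs,mb)$ converges in $C^1$. Normalize them by $\|b\|_\infty=1$. Then $|w|\le C/p^2$, $|S|\le C/p$ and $|\nabla S|\le C/p^2$. By Eqs.~(\ref{b3}) and (\ref{star}), $b=h$ is bounded in $C^1$, so a subsequence converges uniformly. Along it $\bv$ converges in $L^2$, $mw\to0$ in $L^2$, and $w\to v^2b$ in $L^1$. By Eq.~(\ref{b1}) the limit satisfies $b=Tb$ with $\|b\|_\infty=1$.

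In the first order the Haldane channel has a critical point for every $N$. The next result shows that this property is lost in higher orders.

\begin{theorem}
(a) Let $L=2$. There is an absolute constant $N_1$ such that for $N\ge N_1$ the Haldane channel has no critical point at any real $\lambda$.

(b) Let $L$ be even and $R\ge1$. For $N\ge N_1(L,R)$ the Haldane channel has no critical point with $\max A\le R\min A$, at any real $\lambda$.
\end{theorem}

\emph{Proof of (a).} By Eq.~(\ref{T2}),
\begin{equation}
(b,Tb)\le|y|\,W(0)^2-\kappa\int Y^2W^2d^3x,\qquad|y|=\sqrt{\kappa/c}.\label{H}
\end{equation}

First let $\kappa\le\kappa_0$. By Steps 1 and 2 of Sec.~IV B, the symmetric solution is unique and $\kappa I^2\le4/3$. Since $W(0)^2\le I\,(b,b)$, we get $T\le|y|I\le2/3$.

Now let $\kappa\ge\kappa_0$, and put $\mu=\int_ppv$. Multiplying Eq.~(\ref{sym}) by $v$ and integrating gives
\[
\frac1{6\pi^2}=\mu+\kappa\int Y^4d^3x .
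\]
Thus $\|Y\|_{L^4}\le C\kappa^{-1/4}$. As $\|j_1(px)\|_{L^4}=Cp^{-3/4}$, H\"older's inequality in Eq.~(\ref{sym}) yields
\[
1/v\le p+C\kappa^{1/4}p^{-3/4}\le C\kappa^{1/4}p^{-3/4}.
\]
Hence $\mu\ge\kappa^{-1/4}/C$ with an absolute constant $C$.

The Fourier transform of ${\bm Y}W$ is supported in the ball of radius 2. The divergence of ${\bm Y}W$ at the origin equals $\mu W(0)$. The Cauchy-Schwarz inequality in momentum space therefore gives the Bernstein-type bound
\[
\mu^2W(0)^2\le\int_{q\le2}\frac{q^2d^3q}{(2\pi)^3}\int Y^2W^2d^3x=\frac{16}{5\pi^2}\int Y^2W^2d^3x .
\]
Inserting this in Eq.~(\ref{H}), we find $(b,Tb)\le\sqrt\kappa\,(c^{-1/2}-1/C)\,W(0)^2$. For large $N$ this is nonpositive, so 1 is not an eigenvalue.

\emph{Proof of (b).} The constants now depend on $L$ and $R$. In a graph of order $n\ge2$ every loop has at least two lines, so $\ell\le n$. Equality holds only for the ring of $n$ bubbles, which occurs $2^{n-1}(n-1)!$ times in Eq.~(\ref{Phi}). The ring contributes to the $\bx$-space self-energy the term
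\[
-\frac{\lambda^n}N\,\Pi^{*(n-1)}(\bx)\,\check S(\bx),\qquad\Pi(\bx)=-\tr[\check S(\bx)\check S(-\bx)]=4Y^2+O(m^2),
\]
where $*$ denotes a convolution power. All other graphs have $|c_H|\le C|\lambda|^n/N^2$. The Hartree term vanishes because $\tr\tau=0$.

Put $t=|\lambda|I$ and $E=(1+t^{L-1})/N+t^L/N^2$. The ring of order $L$ contributes $-(\lambda^L/N)\int\Pi^{*(L-1)}W^2d^3x$ to $(b,Tb)$. This is nonpositive for even $L$. The other terms are estimated by Eq.~(\ref{b1}) and $\|v^2b\|_1^2\le I\,(b,b)$. Hence $T\le CE$.

It remains to bound $t$. Multiply the equation $\bp+\bs=\bp+\bff$ by $\bv$ and integrate. Using Eq.~(\ref{b1}) and $\|v\|_1^2\le I$ for all terms except the ring of order $L$, we get
\begin{equation}
\frac1{6\pi^2}\ge\frac{\lambda^L}{4N}\int\frac{d^3q}{(2\pi)^3}\,\widehat\Pi(q)^L-CE .\label{sum}
\end{equation}
The Fourier transform $\widehat\Pi$ is real and is supported in $q\le2$. By H\"older's inequality and Plancherel's theorem, the integral is at least $\|Y\|_{L^4}^{2L}/C$.

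For $x\le1$ we have $j_1(px)\ge px/4$, so $Y(x)\ge\mu x/4$. The condition $\max A\le R\min A$ gives $\mu^2\ge I/C$. The integral in Eq.~(\ref{sum}) is therefore at least $I^L/C$, and $t^L\le CN(1+E)$. For large $N$ this forces $t\le CN^{1/L}$. Then $T\le CE\le CN^{-1/L}<1$. $\square$

\section{Summary and conclusions}

We have studied the CJT effective potential of the (2+1)-dimensional GN model with all graphs up to an arbitrary order $L$ in $G$. The conclusions are the following.

(i) At any regular critical point, in any of the three mass channels, the cutoff is removed by the single tuning (\ref{tune}) and a finite rescaling of the field. No new interaction is needed. The propagator, the gap equation and the potential have the limits (\ref{l1}), (\ref{gap}) and (\ref{l3}). The order $L$ affects only the normalization of the field and the relation between $G(\Lambda)$ and $g$.

(ii) In the Dirac channel a regular critical point exists for every $L$ when $N\ge C_0L^4$, and for every $N$ when $L=2$. In these cases conclusion (i) holds with no further assumption, and a Dirac mass $|M|=-g$ is generated for $g<0$.

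(iii) For large $N$ the second order has no Haldane critical point at any coupling. The same is true in every even order among solutions with bounded $\max A/\min A$. At large $N$, the fixed point $-2\pi^2N$ is thus not a stable prediction of the CJT expansion.

Several limitations should be stated. We have not evaluated $C_0$ and $N_1$, and the proof of (iii) does not reach small $N$. The existence of critical points remains open in the Dirac channel for $L\ge3$ and small $N$, in the Haldane channel for odd $L\ge3$, and in the $m_3,m_5$ channel for $L\ge2$. The results concern translation invariant propagators near a symmetric solution. They say nothing about solutions with masses of the order of the cutoff, or about vertex functions at nonzero momentum transfer.

Finally, $L$ is held fixed while $\Lambda\to\infty$. Since $Z$ is finite, the fermion has no anomalous dimension at a regular critical point of any finite order. The anomalous dimension known from the $1/N$ expansion \cite{RWP,HKK} arises there from infinitely many of the graphs (\ref{Phi}).

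\appendix

\section{$\gamma$-matrix structure of the self-energy}

The map $S\mapsto F(S)$ is odd. It commutes with conjugation by constant matrices and with orthogonal transformations of $\bp$. Conjugation by an exponential of $\tau$ removes the angle $\alpha$, so it is enough to take $\cM=1$, $\tau$ or $i\gamma^3$.

The matrices commuting with the spinor rotations are spanned by $1,\gamma^3,\gamma^5,\tau$. By rotation covariance, $F$ is a combination, with radial coefficients, of these four matrices and their products with $\bg\cdot\bp$. In addition, $F$ commutes with the three maps
\[
S\to-\gamma^3S\gamma^3,\qquad S\to-\gamma^5S\gamma^5,\qquad S(\bp)\to-S(-\bp).
\]
Under them the four matrices acquire the signs
\[
1:(-,-,-),\qquad\gamma^3:(-,+,-),\qquad\gamma^5:(+,-,-),\qquad\tau:(+,+,-).
\]
A factor $\bg\cdot\bp$ reverses all three signs. So the eight structures have eight different sign patterns, and only $\bg\cdot\bp$ is invariant.

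On the ansatz (\ref{ans}), each map multiplies $m$ by the corresponding sign of $\cM$. The part of $F$ even in $m$ is therefore proportional to $\bg\cdot\bp$, and the odd part is proportional to $\cM$.

The matrices $i\bg$ and $i\gamma^3$ generate the full matrix algebra as a complex Clifford algebra. Hence there is an antilinear automorphism that fixes them. It also fixes $\tau$, which is, up to a sign, the product of the three matrices $i\bg$. The momentum-space Feynman rules have real coefficients, so $F$ commutes with this automorphism. Thus $\bff$ and $h$ are real whenever $\bv$ and $w$ are.

\section{Proof of Lemma 1}

\subsection{Estimates of a single graph}

A vacuum graph in Eq.~(\ref{Phi}) has four line ends at each vertex, so every cut contains an even number of lines. By two-particle irreducibility, every cut contains at least four. A partition of the vertices into $k\ge2$ classes is therefore crossed by at least $2k$ lines. After any two lines are removed, it is still crossed by at least $2(k-1)$.

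The theorem of Tutte and Nash-Williams \cite{trees} states that a finite multigraph contains two edge-disjoint spanning trees if and only if every partition of its vertices into $k$ classes is crossed by at least $2(k-1)$ edges. It applies to $H$ with any line $a$ removed. That graph has exactly $2(n-1)$ lines, so it is the disjoint union of two spanning trees.

For nonnegative functions $g_e$ define
\[
\mathcal I(g)=\int d^3x_2\cdots d^3x_n\prod_{e\in H}g_e(\bx_e),
\]
where $\bx_e$ is the difference of the endpoints of $e$. Bound $g_a$ by its supremum and apply the Cauchy-Schwarz inequality to the products over the two trees. The variables $\bx_e$ on a spanning tree are independent coordinates with unit Jacobian. Hence
\begin{equation}
\mathcal I(g)\le\|g_a\|_{L^\infty}\prod_{e\ne a}\|g_e\|_{L^2}.\label{I1}
\end{equation}
A second application of the Cauchy-Schwarz inequality gives $\mathcal I(g_a,g_{a'},\dots)^2\le\mathcal I(g_a^2,1,\dots)\,\mathcal I(1,g_{a'}^2,\dots)$. With Eq.~(\ref{I1}), this gives
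\begin{equation}
\mathcal I(g)\le\|g_a\|_{L^4}\|g_{a'}\|_{L^4}\prod_{e\ne a,a'}\|g_e\|_{L^2}.\label{I2}
\end{equation}

In $\bx$-space a vector line is a scalar function times the unitary matrix $\bg\cdot\bx/x$, and a mass line is a scalar function times the unitary matrix $\cM^\dagger$. Its operator norm is thus $|\check u_e|$. The normalized trace is bounded by the operator norm, so $\|F_H\|_\infty\le\mathcal I(|\check u|)$. Equations (\ref{b1}) and (\ref{b2}) now follow from
\[
\|\check u\|_{L^\infty}\le\|u\|_1,\qquad\|\check u\|_{L^2}=\|u\|_2,\qquad\|\check u\|_{L^4}\le\|u\|_{4/3}.
\]

A derivative with respect to $\bp$ inserts the distance between the two external vertices. Since $H$ without $a$ is connected, this distance is at most $\sum_{e'\ne a}|\bx_{e'}|$. Apply Eq.~(\ref{I2}) to each term, with $a'=e'$. The differentiated integral converges absolutely, so $F_H$ is of class $C^1$. Adding Eq.~(\ref{b1}) and using $\|u\|_1\le\|u\|_{4/3}$, we obtain Eq.~(\ref{b3}).

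\subsection{Sum of the coefficients}

For $n\ge2$ the permutations in Eq.~(\ref{Phi}) have no fixed points, because a vertex with a tadpole is attached to the rest of the graph by only two lines. Let $d_k$ be the sum of $(4N)^{\ell(s)}$ over all permutations of $k$ objects without fixed points. There are $2n$ lines to cut, and each of the remaining $\ell-1$ closed loops supplies a factor 4. So
\[
\sum_H|c_H|\le\frac{2n}{4N}\Big(\frac{|\lambda|}{2N}\Big)^n\frac{d_{2n}}{n!}.
\]
For $0<\zeta<1$ the exponential formula for permutations gives
\[
\sum_k\frac{d_k\zeta^k}{k!}=\exp\Big(4N\sum_{j\ge2}\frac{\zeta^j}j\Big)\le\exp\frac{2N\zeta^2}{1-\zeta}.
\]
Choose $\zeta^2=n/(2N)$. For $N\ge n^3$ and $n\ge2$ the exponent is $n/(1-\zeta)\le n+1.1$. Hence $d_{2n}\le(2n)!\,(2N/n)^ne^{n+1.1}$. Stirling's bound $(2n)!/n!\le\sqrt2\,(4n/e)^n$ now gives Eq.~(\ref{count}), since $e^{1.1}/\sqrt2<3$.

\end{document}
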